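\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}

\title[Continuum limit without lattice dispersion]{A short proof of the continuum limit for the discrete nonlinear Schr\"odinger equation on a large finite cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing cubic nonlinear Schr\"odinger equation (NLS) with zero boundary values on a two- or three-dimensional lattice of spacing $h$ and side length $2\pi R$. Hong, Kwak and Yang proved that, for $R\sim h^{-\alpha}$, its solutions converge to those of the NLS on the Euclidean space at the rate $h^{\min\{\alpha,1/2\}}$. We give a short proof of their theorem which uses no dispersive estimate on any lattice. The main point is that frequencies above $h^{-1/2}$ are negligible by conservation of energy, while frequencies below $h^{-1/2}$ can be propagated by the Euclidean Schr\"odinger flow. The proof gives the error bound $C(\sqrt h+R^{-1})e^{c|t|}$ with no relation between $h$ and $R$.
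\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

Let $d\in\{2,3\}$ and $K,R\in\N$, with $h=\pi/K\le1$. Our lattice and its boundary are
\[
\Omega=h\Z^d\cap[-\pi R,\pi R]^d,\qquad
\partial\Omega=\Big\{x\in\Omega:\max_j|x_j|=\pi R\Big\}.
\]
With $\e_1,\dots,\e_d$ denoting the coordinate vectors, put
\[
\Delta_hf(x)=\sum_{j=1}^d\frac{f(x+h\e_j)+f(x-h\e_j)-2f(x)}{h^2}.
\]
For a function $f$ on $\Omega$ vanishing on $\partial\Omega$, we set $\Delta_\Omega f=\Delta_hf$ on $\Omega\setminus\partial\Omega$ and $\Delta_\Omega f=0$ on $\partial\Omega$. The discrete NLS
\begin{equation}\label{eq:DNLS}
i\partial_tw+\Delta_\Omega w=|w|^2w,\qquad w|_{\partial\Omega}=0,\qquad w(0)=w_0,
\end{equation}
is the finite system of ODEs that one obtains by applying finite differences and a truncation of the domain to the NLS on $\R^d$,
\begin{equation}\label{eq:NLS}
i\partial_tu+\Delta u=|u|^2u,\qquad u(0)=u_0.
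\end{equation}
We take $u_0$ in the space $H^{1,1}(\R^d)$, normed by $\|f\|_{H^{1,1}}^2=\|f\|_{H^1}^2+\|xf\|_{L^2}^2$.

The two equations are compared as in \cite{HKY}. Fix a smooth $\eta:\R^d\to[0,1]$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. The discrete initial datum is $w_0=\eta_R(d_hu_0)$, where
\[
\eta_R(y)=\eta(y/R),\qquad (d_hf)(y)=\frac1{h^d}\int_{y+[0,h)^d}f(x)\,dx\qquad(y\in h\Z^d).
\]
To return to $\R^d$, we first form the extension $\mathcal Ew$ of $w$ by zero to $h\Z^d$, and then apply the interpolation
\[
(\ell_hf)(x)=f(y)+\sum_{j=1}^d\frac{f(y+h\e_j)-f(y)}{h}(x_j-y_j),\qquad x\in y+[0,h)^d,\ y\in h\Z^d.
\]
The problem is to bound $u(t)-\ell_h\mathcal Ew(t)$ in $L^2(\R^d)$ for all times.

Most results of this kind concern the infinite lattice. Ignat and Zuazua \cite{IZ09,IZ12} showed that the usual Strichartz estimates are not uniform in $h$, and obtained convergence rates for modified schemes which restore them. Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence for one-dimensional models with long-range interactions. For the unmodified scheme and $H^1$ data, Hong and Yang \cite{HYb} obtained the rate $\sqrt h$ from uniform Strichartz estimates with a loss of derivatives \cite{HYa}. For smoother data, Chauleur \cite{Chauleur} proved convergence in higher Sobolev norms by means of modified energies. Periodic lattices are studied in \cite{HKNY} in two dimensions and in \cite{Choi} in one, and truncation of the domain is studied from the viewpoint of computability in \cite{BH}. The problem stated above was solved by Hong, Kwak and Yang \cite{HKY} for $R\sim h^{-\alpha}$, and theirs is the only earlier proof known to us.

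\subsection{Main result}

\begin{theorem}[Continuum limit]\label{thm:main}
Let $d\in\{2,3\}$, $K,R\in\N$, $h=\pi/K\le1$ and $u_0\in H^{1,1}(\R^d)$. Denote by $u$ the global solution to \eqref{eq:NLS}, and by $w$ the global solution to \eqref{eq:DNLS} with $w_0=\eta_R(d_hu_0)$. Then
\begin{equation}\label{eq:main}
\|u(t)-\ell_h\mathcal Ew(t)\|_{L^2(\R^d)}\le C\Big(\sqrt h+\frac1R\Big)e^{c|t|}\qquad\text{for all }t\in\R,
\end{equation}
where $C,c>0$ depend only on $\|u_0\|_{H^{1,1}}$ and the fixed function $\eta$. In particular, if $R\sim h^{-\alpha}$ with $\alpha>0$, the error is $O(h^{\min\{\alpha,1/2\}}e^{c|t|})$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{HKY}.\footnote{The exponential is printed there as $e^{ct}$, which has to be read as $e^{c|t|}$ when $t<0$. Our references to \cite{HKY} follow the numbering of the arXiv version.} A bound in terms of independent parameters $h$ and $R$, such as \eqref{eq:main}, was left to future work in \cite[Section 1.2]{HKY}.

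The proof in \cite{HKY} estimates the difference of the nonlinearities in $L^1_tL^2_x$, and therefore needs a uniform $L^2_tL^\infty_x$ bound on the discrete solution. That bound comes from Strichartz estimates on $\Omega$, proved through an eigenfunction expansion, a dyadic decomposition and estimates for oscillatory sums. The argument also uses the Strichartz estimates and the continuum limit on $h\Z^d$ from \cite{HYa,HYb}, and weighted estimates on both lattices.

None of these is needed here. We estimate the difference of the nonlinearities in $L^{6/5}_x$, by H\"older's inequality:
\begin{equation}\label{eq:idea}
\big\||u|^2u-|w|^2w\big\|_{L^{6/5}}\ls\big(\|u\|_{L^6}^2+\|w\|_{L^6}^2\big)\|u-w\|_{L^2}.
\end{equation}
The factor in parentheses is controlled by the mass and the energy alone. To make use of \eqref{eq:idea}, we write Duhamel's formula with the Euclidean propagator $e^{it\Delta}$, for which $L^{6/5}_x$ is a dual Strichartz space. Apart from elementary inequalities, the only results we quote are global well-posedness of \eqref{eq:NLS} in $H^1$ and one standard Strichartz estimate on $\R^d$.

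\begin{remark}[Sources of the ideas]
$(i)$ Estimating the difference of two $H^1$ solutions without derivatives, by the Sobolev and Strichartz inequalities, is Kato's proof of uniqueness for the NLS \cite{Kato}, \cite[Section 4.2]{Cazenave}; see \cite{FT} for the use of the endpoint estimate in uniqueness proofs. Our contribution is the observation that, after two cutoffs, this argument applies when one of the two solutions lives on a lattice, and gives the full rate.\\
$(ii)$ The comparison of the symbols of $\Delta_h$ and $\Delta$ is also the source of the rate $\sqrt h$ in \cite{HYb}. Frequency cutoffs are built into the schemes of Ignat and Zuazua, whereas ours occurs only in the proof. The threshold $h^{-1/2}$, and the propagation of the consistency error by the continuum flow, also appear in the one-dimensional work \cite{Choi}. For time discretizations, continuous Strichartz estimates replace discrete ones in \cite{Ruff}.\\
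$(iii)$ The commutator of $\Delta_h$ with a spatial cutoff is estimated as in \cite[Section 6]{HKY}. The comparison of piecewise constant and multilinear interpolants in Lemma \ref{lem:step} is classical; see \cite[Chapter VI]{Lady}.
\end{remark}

\subsection{Reduction of the proof of Theorem \ref{thm:main}}

We regard $w$ as a step function on $\R^d$ and cut it off twice: in space to $|x|\ls R$, and in frequency to $|\xi|\le h^{-1/2}$. The first cutoff removes the boundary at the cost $O(1/R)$. The second allows us to replace $\Delta_h$ by $\Delta$ at the cost $O(\sqrt h)$. Both costs are bounded using the conservation laws. What remains solves a Schr\"odinger equation on $\R^d$, and is compared with $u$ by \eqref{eq:idea} and one application of Gr\"onwall's inequality.

\subsection{Organization of the paper}

Section \ref{sec:Euclid} states the two quoted results. Section \ref{sec:prelim} contains elementary inequalities for step functions. The boundary is removed in Section \ref{sec:finite}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. For $d=3$ our Strichartz estimate is the endpoint one. Appendix \ref{app}, which is not needed for the theorem, shows that the endpoint can be avoided.

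We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$. Constants implicit in $\ls$ may depend on $\eta$ and $\|u_0\|_{H^{1,1}}$, but never on $h$, $R$ or $t$. The symmetry $(u(t),w(t))\mapsto(\overline{u(-t)},\overline{w(-t)})$ allows us to assume $t\ge0$ throughout.

\section{Nonlinear Schr\"odinger equation on the Euclidean space}\label{sec:Euclid}

For $d\in\{2,3\}$ and $u_0\in H^1(\R^d)$, equation \eqref{eq:NLS} has a unique solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$, which conserves $\|u\|_2^2$ and $\frac12\|\nabla u\|_2^2+\frac14\|u\|_4^4$; see \cite{Kato,Cazenave}. Since $H^1\subset L^4\cap L^6$, it follows that
\begin{equation}\label{eq:u bound}
\|u(t)\|_{H^1}+\|u(t)\|_6\ls1.
\end{equation}

The pair $(\frac6d,6)$ is Schr\"odinger-admissible on $\R^d$. We use the corresponding Strichartz estimate in its dual form.

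\begin{proposition}[Euclidean Strichartz estimate {\cite{KT}}]\label{prop:Stri}
Let $d\in\{2,3\}$ and $p=\frac6{6-d}$. Then, with a constant independent of $t\ge0$ and $G$,
\[
\Big\|\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_2\ls\Big(\int_0^t\|G(s)\|_{6/5}^p\,ds\Big)^{1/p}.
\]
\end{proposition}

\section{Preliminaries on a cubic lattice}\label{sec:prelim}

\subsection{Lattice functions as step functions}

We identify a function $f$ on $h\Z^d$ with the \emph{step function} on $\R^d$ that equals $f(y)$ on each cell $y+[0,h)^d$, $y\in h\Z^d$. This identification respects products and lattice translations. In particular, it creates no error in the nonlinearity.

For any function $f$ on $\R^d$, let
\[
D_j^\pm f(x)=\frac{f(x\pm h\e_j)-f(x)}h,\qquad\nabla_h=(D_1^+,\dots,D_d^+),\qquad\|f\|_{H^1_h}=\|f\|_2+\|\nabla_hf\|_2.
\]
Then $\|D_j^-f\|_2=\|D_j^+f\|_2$. The operator $\Delta_h=h^{-1}\sum_{j,\pm}D_j^\pm$ acts on all of $L^2(\R^d)$ and satisfies $\langle-\Delta_hf,g\rangle=\langle\nabla_hf,\nabla_hg\rangle$. For the ordinary Fourier transform on $\R^d$, the symbol of $-\Delta_h$ is $\mathcal P_h(\xi)=\frac2{h^2}\sum_j(1-\cos h\xi_j)$, and Taylor's theorem gives
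\begin{equation}\label{eq:symbol}
\big||\xi|^2-\mathcal P_h(\xi)\big|\le h^2|\xi|^4=(\sqrt h|\xi|)^4.
\end{equation}

The operator $d_h$ now replaces a function by its average on each cell. Thus it is a contraction on every $L^q$, it fixes step functions, and it commutes with $D_j^\pm$ and with multiplication by step functions. By Poincar\'e's inequality on each cell and the bound $\|D_j^+f\|_2\le\|\partial_jf\|_2$,
\begin{equation}\label{eq:dh}
\|f-d_hf\|_2\ls h\|\nabla f\|_2,\qquad\|d_hf\|_{H^1_h}\ls\|f\|_{H^1}\qquad\text{for }f\in H^1(\R^d).
\end{equation}

\begin{lemma}[Inequalities for step functions]\label{lem:step}
Let $f\in L^2(\R^d)$ be a step function, and let $T$ be a Fourier multiplier on $\R^d$ whose symbol is at most $\min\{1,\sqrt h|\xi|\}$ in absolute value. Then
\begin{align}
\|\ell_hf-f\|_2&\ls h\|\nabla_hf\|_2,\label{eq:interp}\\
\|Tf\|_2&\ls\sqrt h\,\|\nabla_hf\|_2,\label{eq:mult}\\
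\|f\|_6&\ls\|f\|_{H^1_h}.\label{eq:Sobolev}
\end{align}
\end{lemma}

\begin{proof}
The averages $A_jf(x)=\frac1h\int_0^hf(x+s\e_j)\,ds$ are commuting contractions on $L^2$, and $\partial_jA_j=D_j^+$. As $f$ is a step function, $A_jf-f=(x_j-y_j)D_j^+f$ on the cell $y+[0,h)^d$. Hence $\|A_jf-f\|_2\le h\|D_j^+f\|_2$ and $\ell_hf-f=\sum_j(A_jf-f)$, which proves \eqref{eq:interp}.

Let $g=A_1\cdots A_df$. Since $g-f=\sum_jA_1\cdots A_{j-1}(A_jf-f)$, we have
\[
\|f-g\|_2\ls h\|\nabla_hf\|_2,\qquad\|\nabla g\|_2\le\|\nabla_hf\|_2,\qquad\|g\|_2\le\|f\|_2.
\]
By Plancherel's theorem, $\|Tf\|_2\le\|f-g\|_2+\sqrt h\|\nabla g\|_2$, and \eqref{eq:mult} follows. Finally, the inclusion $\ell^2\subset\ell^6$ gives $\|k\|_6\le h^{-d/3}\|k\|_2$ for every step function $k$. Writing $f=d_hg+d_h(f-g)$ and using the Sobolev inequality on $\R^d$, we get
\[
\|f\|_6\le\|g\|_6+h^{-d/3}\|f-g\|_2\ls\|g\|_{H^1}+h^{1-d/3}\|\nabla_hf\|_2\ls\|f\|_{H^1_h},
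\]
because $d\le3$ and $h\le1$.
\end{proof}

\subsection{The spatial cutoff}

Let $\chi$ be the step function with values $\eta_R(y)$, $y\in h\Z^d$.

\begin{lemma}[Commutator bound]\label{lem:cutoff}
For $f\in L^2(\R^d)$,
\[
\|\chi f\|_{H^1_h}\ls\|f\|_{H^1_h},\qquad\|[\Delta_h,\chi]f\|_2\ls R^{-1}\|f\|_{H^1_h}.
\]
\end{lemma}

\begin{proof}
We have $0\le\chi\le1$, $|D_j^\pm\chi|\ls R^{-1}$ and $|\Delta_h\chi|\ls R^{-2}$. The first bound therefore follows from the product rule
\[
D_j^\pm(\chi f)=\chi D_j^\pm f+(D_j^\pm\chi)f+h(D_j^\pm\chi)(D_j^\pm f).
\]
Summing this over $j$ and $\pm$ and dividing by $h$, we find
\[
[\Delta_h,\chi]f=(\Delta_h\chi)f+\sum_{j,\pm}(D_j^\pm\chi)(D_j^\pm f),
\]
which gives the second.
\end{proof}

\section{NLS on a finite lattice}\label{sec:finite}

From here on, $w$ denotes the step function associated with $\mathcal Ew$. Let $Q$ be the union of the cells $y+[0,h)^d$ with $y\in\Omega\setminus\partial\Omega$. Since $2R<\pi R$, the function $\chi$ vanishes outside $Q$. Equation \eqref{eq:DNLS} becomes
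\begin{equation}\label{eq:w}
i\partial_tw+\one_Q\Delta_hw=|w|^2w,\qquad w=\one_Qw,\qquad w(0)=\chi\,d_hu_0.
\end{equation}
Pair the equation with $w$ and take imaginary parts, then pair it with $\partial_tw$ and take real parts. Both functions vanish outside $Q$, so the factor $\one_Q$ drops out. We find that
\[
\|w\|_2^2\qquad\text{and}\qquad\tfrac12\|\nabla_hw\|_2^2+\tfrac14\|w\|_4^4
\]
are conserved. In particular, the solution of this finite system of ODEs is global. By \eqref{eq:dh} and Lemma \ref{lem:cutoff}, $\|w(0)\|_{H^1_h}\ls1$, so both quantities are $\ls1$ by \eqref{eq:Sobolev} and H\"older's inequality. Using \eqref{eq:Sobolev} again, we obtain
\begin{equation}\label{eq:w bound}
\|w(t)\|_{H^1_h}+\|w(t)\|_6\ls1.
\end{equation}

We next replace $w$ by a nearby function whose equation does not involve the boundary.

\begin{proposition}[Removal of the boundary]\label{prop:z}
The function $z=\chi w$ satisfies
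\begin{equation}\label{eq:z}
i\partial_tz+\Delta_hz=|w|^2z+r,\qquad r=[\Delta_h,\chi]w,
\end{equation}
on all of $\R^d$. Moreover, for $t\ge0$,
\begin{gather}
\|z(t)\|_{H^1_h}\ls1,\qquad\|r(t)\|_2\ls\frac1R,\label{eq:z bound}\\
\|u_0-z(0)\|_2\ls h+\frac1R,\qquad\|w(t)-z(t)\|_2\ls\frac{1+t}R.\label{eq:tail}
\end{gather}
\end{proposition}

\begin{proof}
Multiplying \eqref{eq:w} by $\chi=\chi\one_Q$ gives \eqref{eq:z}. The bounds \eqref{eq:z bound} follow from Lemma \ref{lem:cutoff} and \eqref{eq:w bound}.

On the cell $y+[0,h)^d$ we have $0\le1-\chi(x)\le|y|/R\le(|x|+\sqrt d)/R$, because $\eta_R(y)=1$ for $|y|\le R$. Hence
\[
\|(1-\chi)d_hu_0\|_2=\|d_h((1-\chi)u_0)\|_2\le\|(1-\chi)u_0\|_2\ls R^{-1}.
\]
Now $z(0)=\chi^2d_hu_0$ and $0\le1-\chi^2\le2(1-\chi)$, so \eqref{eq:dh} yields the first bound in \eqref{eq:tail}. In the same way, $\rho=w-z$ satisfies $\|\rho(0)\|_2=\|\chi(1-\chi)d_hu_0\|_2\ls R^{-1}$.

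Multiplying \eqref{eq:z} by $\one_Q$ and subtracting the result from \eqref{eq:w}, we get
\[
i\partial_t\rho+\one_Q\Delta_h\rho=|w|^2\rho-\one_Qr.
\]
Since $\rho=\one_Q\rho$, both $\langle\one_Q\Delta_h\rho,\rho\rangle$ and $\langle|w|^2\rho,\rho\rangle$ are real. Thus $\frac d{dt}\|\rho\|_2^2\le2\|r\|_2\|\rho\|_2$, and so
\[
\|\rho(t)\|_2\le\|\rho(0)\|_2+\int_0^t\|r(s)\|_2\,ds\ls\frac{1+t}R.\qedhere
\]
\end{proof}

\section{Continuum limit: proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
\[
\varepsilon=\sqrt h+R^{-1},\qquad\delta(t)=\|u(t)-w(t)\|_2.
\]
By \eqref{eq:interp} and \eqref{eq:w bound}, $\|\ell_hw(t)-w(t)\|_2\ls h$. It therefore suffices to prove that $\delta(t)\ls\varepsilon e^{ct}$.

Let $P$ be the orthogonal projection in $L^2(\R^d)$ onto the frequencies $|\xi|\le h^{-1/2}$. The symbol of $1-P$ is bounded by $\min\{1,\sqrt h|\xi|\}$, and by \eqref{eq:symbol} so is that of $P(\Delta-\Delta_h)$. Using Plancherel's theorem and \eqref{eq:u bound} for $u$, and \eqref{eq:mult}, \eqref{eq:w bound}, \eqref{eq:z bound} for $w$ and $z$, we obtain at all times
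\begin{equation}\label{eq:freq}
\|(1-P)u\|_2+\|(1-P)w\|_2+\|P(\Delta-\Delta_h)z\|_2\ls\sqrt h.
\end{equation}
Since $u-w=P(u-z)+P(z-w)+(1-P)(u-w)$, it follows from \eqref{eq:tail} and \eqref{eq:freq} that
\[
\delta(t)\ls\varepsilon(1+t)+\|P(u-z)(t)\|_2.
\]

By \eqref{eq:NLS} and \eqref{eq:z}, the function $P(u-z)\in C^1(\R;L^2)$ solves
\[
(i\partial_t+\Delta)P(u-z)=PG-Pr-P(\Delta-\Delta_h)z,\qquad G=|u|^2u-|w|^2z.
\]
Its initial value and the last two source terms are $O(\varepsilon)$ in $L^2$, by \eqref{eq:tail}, \eqref{eq:z bound} and \eqref{eq:freq}. The projection $P$ commutes with the unitary group $e^{it\Delta}$ and is a contraction on $L^2$. Hence Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
\delta(t)\ls\varepsilon(1+t)+\Big\|\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_2.
\end{equation}

Writing $G=(|u|^2u-|w|^2w)+|w|^2(w-z)$, we see that
\begin{equation}\label{eq:G}
|G|\ls(|u|^2+|w|^2)\big(|u-w|+|w-z|\big).
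\end{equation}
The first factor is $O(1)$ in $L^3$ by \eqref{eq:u bound} and \eqref{eq:w bound}. Since $\frac56=\frac13+\frac12$, H\"older's inequality and \eqref{eq:tail} give
\[
\|G(s)\|_{6/5}\ls\delta(s)+\varepsilon(1+s).
\]
We apply Proposition \ref{prop:Stri} in \eqref{eq:Duhamel} and take $p$-th powers, to obtain
\[
\delta(t)^p\le C_1\varepsilon^p(1+t)^{p+1}+C_1\int_0^t\delta(s)^p\,ds,
\]
where $C_1$ depends only on $\|u_0\|_{H^{1,1}}$ and $\eta$. As $\delta$ is continuous, Gr\"onwall's inequality yields $\delta(t)^p\le C_1\varepsilon^p(1+t)^{p+1}e^{C_1t}$. This proves \eqref{eq:main}. \qed

\begin{remark}
$(i)$ The shape of $\Omega$ entered only through the identity $\chi=\chi\one_Q$. Thus \eqref{eq:main} holds for the Dirichlet problem on any finite subset of $h\Z^d$ whose interior sites include all those with $|y|<2R$.\\
$(ii)$ With $Q=\R^d$ and $\chi\equiv1$, equation \eqref{eq:w} is an ODE in $\ell^2(h\Z^d)$, and $z=w$, $r=0$. The same proof then gives the bound $C\sqrt h\,e^{c|t|}$ on the infinite lattice for $u_0\in H^1$. This is the case of \cite[Theorem 1.1]{HYb} that serves as an input in \cite{HKY}.
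\end{remark}

\appendix

\section{Avoiding the endpoint Strichartz estimate}\label{app}

Let $d=3$. We finish the proof from \eqref{eq:Duhamel} and \eqref{eq:G} a second time, without Proposition \ref{prop:Stri}. In its place we use two older facts. The first is the bound $\|e^{it\Delta}f\|_\infty\le|t|^{-3/2}\|f\|_1$, which is read off from the kernel. The second belongs to Kato's local theory \cite{Kato}, \cite[Section 4.4]{Cazenave}: the norm of $u$ in $L^{8/3}(I;W^{1,4}(\R^3))$ is bounded in terms of $\sup_t\|u(t)\|_{H^1}$, uniformly over intervals $I$ of length one. Since $W^{1,4}(\R^3)\subset L^\infty$, this implies
\begin{equation}\label{eq:Kato}
\int_0^t\|u(s)\|_\infty^2\,ds\ls1+t.
\end{equation}

Put $k=|u-w|+|w-z|$ and $\mu(t)=\sup_{0\le s\le t}\|k(s)\|_2$. Note that $\|k\|_6\ls1$, because $|w-z|\le|w|$. Split $G=G_1+G_2$, where $G_1=G\one_{\{k\le|u|\}}$. By \eqref{eq:G} and $|w|\le|u|+k$, we have $|G_1|\ls|u|^2k$ and $|G_2|\ls k^3$. Since $\|k\|_3^2\le\|k\|_2\|k\|_6$,
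\[
\|G_1(s)\|_2\ls\|u(s)\|_\infty^2\,\mu(s),\qquad\|G_2(s)\|_2\ls1,\qquad\|G_2(s)\|_1\ls\mu(s)^{3/2}.
\]
Expanding the square and using that $\mu$ is nondecreasing, we get
\begin{align*}
\Big\|\int_0^te^{i(t-s)\Delta}G_2(s)\,ds\Big\|_2^2
&\le2\int_0^t\!\!\int_0^s\big|\langle G_2(s),e^{i(s-s')\Delta}G_2(s')\rangle\big|\,ds'\,ds\\
&\ls\int_0^t\!\!\int_0^\infty\min\big\{1,\mu(s)^3\tau^{-3/2}\big\}\,d\tau\,ds\\
&=3\int_0^t\mu(s)^2\,ds\le3\mu(t)\int_0^t\mu(s)\,ds.
\end{align*}
These bounds are nondecreasing in $t$, so \eqref{eq:Duhamel} and \eqref{eq:tail} give
\[
\mu(t)\ls\varepsilon(1+t)+\int_0^t\|u(s)\|_\infty^2\,\mu(s)\,ds+\Big(\mu(t)\int_0^t\mu(s)\,ds\Big)^{1/2}.
\]
By Young's inequality, the factor $\mu(t)$ in the last term can be absorbed into the left side. This leaves
\[
\mu(t)\ls\varepsilon(1+t)+\int_0^t\big(1+\|u(s)\|_\infty^2\big)\mu(s)\,ds.
\]
Gr\"onwall's inequality and \eqref{eq:Kato} now give $\delta(t)\le\mu(t)\ls\varepsilon e^{ct}$, as required.

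\begin{thebibliography}{99}

\bibitem{BH} S. Becker and A. C. Hansen, \emph{Computing solutions of Schr\"odinger equations on unbounded domains -- On the brink of numerical algorithms}, arXiv:2010.16347.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{Chauleur} Q. Chauleur, \emph{Growth of Sobolev norms and strong convergence for the discrete nonlinear Schr\"odinger equation}, arXiv:2306.15274.

\bibitem{Choi} B. Choi, \emph{Long-time continuum limits for twisted Schr\"odinger lattices}, arXiv:2609.34081.

\bibitem{FT} G. Furioli and E. Terraneo, \emph{Besov spaces and unconditional well-posedness for the nonlinear Schr\"odinger equation in $\dot H^s(\R^n)$}, Commun. Contemp. Math. \textbf{5} (2003), 349--367.

\bibitem{HKNY} Y. Hong, C. Kwak, S. Nakamura and C. Yang, \emph{Finite difference scheme for two-dimensional periodic nonlinear Schr\"odinger equations}, J. Evol. Equ. \textbf{21} (2021), 391--418.

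\bibitem{HKY} Y. Hong, C. Kwak and C. Yang, \emph{On the continuum limit for the discrete nonlinear Schr\"odinger equation on a large finite cubic lattice}, Nonlinear Anal. \textbf{227} (2023), 113171; arXiv:2106.13417.

\bibitem{HYa} Y. Hong and C. Yang, \emph{Uniform Strichartz estimates on the lattice}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 3239--3264.

\bibitem{HYb} Y. Hong and C. Yang, \emph{Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. \textbf{51} (2019), 1297--1320.

\bibitem{IZ09} L. I. Ignat and E. Zuazua, \emph{Numerical dispersive schemes for the nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. \textbf{47} (2009), 1366--1390.

\bibitem{IZ12} L. I. Ignat and E. Zuazua, \emph{Convergence rates for dispersive approximation schemes to nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{98} (2012), 479--517.

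\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KLS} K. Kirkpatrick, E. Lenzmann and G. Staffilani, \emph{On the continuum limit for discrete NLS with long-range lattice interactions}, Comm. Math. Phys. \textbf{317} (2013), 563--591.

\bibitem{Lady} O. A. Ladyzhenskaya, \emph{The Boundary Value Problems of Mathematical Physics}, Applied Mathematical Sciences 49, Springer, 1985.

\bibitem{Ruff} M. Ruff, \emph{Improved error estimates for low-regularity integrators using space-time bounds}, arXiv:2503.22621.

\end{thebibliography}

\end{document}
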